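\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblems}[theorem]{Open Problems}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CAL}{\mathcal C_{AL}}
\newcommand{\pre}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The optimal hyperbolicity constant of additional length complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calvez and Wiest proved that the additional length complex of a Garside group is $60$-hyperbolic, and that normal form paths stay within distance $39$ of geodesics. We replace these constants by $4$ and $3$, and we show that both are optimal by constructing a Garside group which attains them. We also prove that no element of a Garside group acts parabolically on this complex, and that the action of the group modulo a central power of $\Delta$ is non-uniformly acylindrical.
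\end{abstract}

\maketitle

\section{Motivation}

Let $G$ be a Garside group; throughout, this means a Garside group of finite type with a fixed Garside structure. In \cite{CW}, Calvez and Wiest made $G$ act on a graph $\CAL(G)$, the \emph{additional length complex}, which is meant to be for $G$ what the curve complex is for a braid group. The first part of their main theorem says that $\CAL(G)$ is $60$-hyperbolic, and that the paths given by normal forms lie within distance $39$ of geodesics. These numbers do not depend on $G$, so one can ask for their true values.

To make the question precise we follow \cite{HPW}: a connected graph is \emph{$k$-hyperbolic} if, for every triangle formed by geodesic edge paths, some vertex is at distance at most $k$ from all three sides.

The complex has since been used to study Artin--Tits groups of spherical type \cite{CWAH,AC} and of Euclidean type \cite{Calvez}, and Morse elements of Garside groups \cite{CWMorse}. As far as we know, the constants $60$ and $39$ have not been improved. They are obtained by showing that triangles of normal forms are $2$-thin and applying a general criterion of Bowditch \cite{Bowditch}. Hensel, Przytycki and Webb \cite{HPW} showed that arc graphs are $7$-hyperbolic by exhibiting paths which form $1$-thin triangles and subdividing polygons repeatedly into two. We borrow this plan, but replace paths by certain non-symmetric \emph{intervals}. These form $1$-thin \emph{quadrilaterals}, so that polygons can be subdivided into three. This is exactly enough to reach the best constants.

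The second part of the theorem of Calvez and Wiest concerns the way in which braids act on $\CAL$. Intervals give information of this kind for arbitrary Garside groups. Here is a summary of our results.

\begin{maintheorem}
{\rm (A)} For every Garside group $G$, the complex $\CAL(G)$ is $4$-hyperbolic. If a normal form path and a geodesic have the same endpoints, then each vertex of the normal form path is within distance $3$ of the geodesic, and each vertex of the geodesic is within distance $4$ of the normal form path.

{\rm (B)} Every element of $G$ acts elliptically or loxodromically on $\CAL(G)$. If $\Delta^e$ is central, $e\ge1$, then the action of $G/\langle\Delta^e\rangle$ is non-uniformly acylindrical.

{\rm (C)} The first two constants in {\rm (A)} are optimal. There is a Garside group whose additional length complex is not $3$-hyperbolic, and contains a normal form path which leaves the $2$-neighborhood of a geodesic with the same endpoints.
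\end{maintheorem}

We do not know whether the third constant in (A) is optimal: the best general bound on the Hausdorff distance between the two vertex sets is either $3$ or $4$. Part (B) is a partial answer to the question of acylindricity raised in \cite{CW}. It also yields the converse of the theorem of \cite{CWMorse} that Morse elements are loxodromic.

The paper is organized as follows. In Section~\ref{S:Main} we introduce intervals and prove (A) and~(B). In Section~\ref{S:Optimal} we associate a Garside group to any matrix of non-negative integers, and prove (C) by means of an explicit $21\times21$ matrix.

\section{The main result}\label{S:Main}

In this section $(G,P,\Delta)$ is a Garside group. We use the prefix order $\pre$, its lattice operations $\wedge$ and $\vee$, and the functions $\inf$ and $\sup$, for which we refer to \cite[Section 1.1]{BGGM}. Left multiplication by any element and right multiplication by $\Delta$ both preserve $\pre$. The key step is Lemma~\ref{L:Quad}; we begin by describing the edges of $\CAL$ in a form suited to it.

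\subsection{Flat triangles and intervals}

Recall from \cite{CW} that $y\in G$ is \emph{absorbable} if $\inf(y)=0$ or $\sup(y)=0$, and some $x\in G$ satisfies $\inf(xy)=\inf(x)$ and $\sup(xy)=\sup(x)$; one says that $x$ \emph{absorbs} $y$. We need three facts from \cite[Section 2.1]{CW}.
\begin{itemize}
\item[(F1)] Absorbability is preserved by inversion and by conjugation by $\Delta^{\pm1}$.
\item[(F2)] If a product of positive elements is absorbable, then so is each factor.
\item[(F3)] A positive absorbable element of supremum $k$ is absorbed by an element of infimum $0$ and supremum $k$.
\end{itemize}
The vertices of $\CAL$ are the cosets $g\Delta^\Z$. Two distinct vertices are adjacent if they have representatives $g$ and $gy$ with $y$ simple or absorbable. We use the same letter for a vertex and a representative of it. We write $d$ for the distance in $\CAL$, and $N_r(X)$ for the set of vertices within distance $r$ of $X$.

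The normal form path, or \emph{preferred path}, from $1$ to an element $y$ of infimum $0$ visits the vertices $\Delta^t\wedge y$, and the other preferred paths are the translates of these. Thus the preferred path between any $x$ and $y$ has vertex set
$$A(x,y)=\{(x\Delta^t\wedge y)\Delta^\Z \ :\ t\in\Z\}=A(y,x).$$

For $x,y\in G$ we set
$$s(x,y)=\sup(x^{-1}y)=\min\{k\in\Z : y\pre x\Delta^k\},\qquad \ell(x,y)=s(x,y)+s(y,x).$$
So $\ell(x,y)$ is the canonical length of $x^{-1}y$. The function $s$ satisfies the triangle inequality, and
\begin{gather*}
s(x\Delta^a,y\Delta^b)=s(x,y)+b-a,\\
s(x\wedge y,z)=\max\{s(x,z),s(y,z)\},\qquad s(z,x\vee y)=\max\{s(z,x),s(z,y)\}.
\end{gather*}

\begin{definition}
A \emph{flat triangle} of size $k\ge1$ is a triple $(u_1,u_2,u_3)$ such that, with $u_4=u_1\Delta^k$, we have $u_i\pre u_{i+1}$ and $s(u_i,u_{i+1})=k$ for $i=1,2,3$. The corresponding three vertices are its \emph{corners}.
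\end{definition}

Note that $(u_2,u_3,u_4)$ is then also a flat triangle.

\begin{lemma}\label{L:Edges}
Two vertices $v,w$ are adjacent if and only if $\ell(v,w)=1$ or they are two corners of a flat triangle. In a flat triangle of size $k$ we have $s(u_3,u_1)=0$ and $\ell(u_i,u_{i+1})=k$.
\end{lemma}

\begin{proof}
Given a flat triangle, put $a_i=u_i^{-1}u_{i+1}$. Then $a_1a_2a_3=\Delta^k$, so $\inf(a_1a_2)=k-\sup(a_3)=0$. This gives $s(u_3,u_1)=0$ and $\inf(a_1)=\inf(a_2)=0$. Since $\sup(a_1)=\sup(a_1a_2)=k$, the element $a_1$ absorbs $a_2$, which has canonical length $k$. The other sides follow by rotation. Conversely, by (F1) and (F3) it suffices to consider a positive $y\ne1$ of supremum $k$ which is absorbed by an element $x$ of infimum $0$ and supremum $k$. Then $(1,x,xy)$ is a flat triangle.
\end{proof}

\begin{definition}
For vertices $q,x,y$, let
$$\sigma_q(x,y)=s(x,q)+s(q,y)-s(x,y)\ \ge 0.$$
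This number does not depend on the representatives. The \emph{interval} $I(x,y)$ is the set of vertices $q$ with $\sigma_q(x,y)=0$.
\end{definition}

If the representatives are chosen with $s(x,y)=0$, then $I(x,y)$ consists of the vertices which have a representative $q$ with $y\pre q\pre x$. In particular $I(x,y)$ is finite and contains $x$ and $y$, and $I(x,x)=\{x\}$. In general $I(x,y)\neq I(y,x)$.

\begin{lemma}\label{L:Intervals}
Let $x,y,z$ be vertices.
\begin{itemize}
\item[(i)] If $x$ and $y$ are adjacent, then one of $I(x,y)$ and $I(y,x)$ is contained in $N_1(x)\cap N_1(y)$.
\item[(ii)] We have $A(x,y)\subseteq I(x,z)\cup I(y,z)$, and some vertex of $A(x,y)$ lies in both intervals. In particular $A(x,y)\subseteq I(x,y)$.
\item[(iii)] We have $I(x,y)\subseteq N_1(A(x,y))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) After possibly exchanging $x$ and $y$, we can write $x=yg$, where $g$ is positive, of infimum $0$, and simple or absorbable. Then $s(x,y)=0$, and the vertices of $I(x,y)$ are the $yu$ with $1\pre u\pre g$. Both $u$ and $u^{-1}g$ are simple or absorbable, by (F2).

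(ii) Let $p=x\Delta^t\wedge y$. Then $s(p,z)=\max\{s(x\Delta^t,z),s(y,z)\}$, while $s(x\Delta^t,p)\le0$ and $s(y,p)\le0$. So $p\in I(x,z)$ if the first term realizes the maximum, and $p\in I(y,z)$ if the second does. For $t=s(x,z)-s(y,z)$ both do. The last assertion is the case $z=y$.

(iii) Translate the given vertex of $I(x,y)$ to $1$, and take $x$ and $y$ of infimum $0$. Then $s(x,y)=s(1,y)$. The positive element $b=x\wedge y$ has infimum $0$ and satisfies $s(b,y)=s(1,y)$ and $s(y,b)=0=s(y,1)$. Hence $y^{-1}$ absorbs $b$, and $d(1,b)\le1$.
\end{proof}

For each edge we choose an interval as in (i), and call it the \emph{thin interval} of that edge.

\subsection{Quadrilaterals are $1$-thin}

\begin{lemma}\label{L:Quad}
Let $x,y,z,a$ be vertices, and let $q\in I(x,y)$. Then there is a vertex $q'\in N_1(q)$ for which one of the following holds:
\begin{itemize}
\item $q'\in I(x,a)$;
\item $q'\in I(z,a)\cup I(z,y)$, and $q'$ lies in every interval of the form $I(x',y)$ which contains $q$.
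\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be the least of $\sigma_q(x,a)$, $\sigma_q(z,a)$ and $\sigma_q(z,y)$. If $k=0$ we take $q'=q$, so suppose $k\ge1$. We may assume that $q=1$, that $x$ and $z$ have infimum $0$, and that $y$ and $a$ have supremum $0$. Then $\sigma_q=-s$ on the four pairs under consideration, so
$$s(x,y)=0,\qquad a\Delta^k\pre x,\qquad a\Delta^k\pre z,\qquad y\Delta^k\pre z.$$
Put $u_2=1\vee a\Delta^k$ and $u_3=z\wedge\Delta^k$. Then $1\pre u_2\pre u_3\pre\Delta^k$, and $s(1,u_2)=s(u_3,\Delta^k)=k$. Moreover $u_2\pre x$ and $y\Delta^k\pre u_3$, so that
$$k\ge s(u_2,u_3)\ge s(x,y\Delta^k)=k.$$
Thus $(1,u_2,u_3)$ is a flat triangle, and $u_2,u_3$ are adjacent to $q$.

If $k=\sigma_q(x,a)$, then $s(x,a\Delta^k)=0$ and $a\Delta^k\pre u_2\pre x$, so $q'=u_2$ lies in $I(x,a)$. Otherwise we take $q'=u_3$, which lies in $I(z,a)$ or in $I(z,y)$ for the same reason. Finally, suppose $q\in I(x',y)$, with $\inf(x')=0$. Then $s(x',y)=0$ and $y\Delta^k\pre u_3\pre\Delta^k\pre x'\Delta^k$, so $u_3\in I(x',y)$.
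\end{proof}

In order to iterate this, take two formal copies $v^+,v^-$ of each vertex $v$. A \emph{zigzag} is a finite sequence of such symbols with alternating signs. To two consecutive symbols $u^+$ and $v^-$, in either order, we associate the interval $I(u,v)$, and call it a \emph{link} of the zigzag.

\begin{corollary}\label{C:Zigzag}
If a zigzag from $x^+$ to $y^-$ has at most $3^j$ links, then $I(x,y)$ lies in the $j$-neighborhood of the union of the links.
\end{corollary}

\begin{proof}
The number of links is odd, so by going back and forth along one of them we may assume that it equals $3^j$. If $j\ge1$, cut the zigzag into three equal parts, at symbols $a^-$ and $z^+$. Apply Lemma~\ref{L:Quad} and induction, reading the middle part backwards.
\end{proof}

Let $vw$ be an edge with thin interval $\Theta$. For either sign there is a zigzag from $v^\pm$ to $w^\pm$ with two links, both contained in $\Theta$. For instance, if $\Theta=I(v,w)$ we use $v^+,w^-,w^+$ and $v^-,v^+,w^-$. In particular, for every vertex $u$,
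\begin{equation}\label{E:Step}
I(v,u)\subseteq N_1(\Theta\cup I(w,u))\qquad\text{and}\qquad I(u,v)\subseteq N_1(\Theta\cup I(u,w)).
\end{equation}

\begin{lemma}\label{L:Size}
Let $q\in I(x,y)$ and $n=d(x,y)$. Then
\begin{itemize}
\item[(i)] $d(x,q)\le n+1$ and $d(q,y)\le n+1$;
\item[(ii)] $d(x,q)+d(q,y)\le n+5$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is clear for $n=0$. Otherwise let $xw$ be the first edge of a geodesic from $x$ to~$y$. Its thin interval lies in $N_n(y)$, and so does $I(w,y)$ by induction. By \eqref{E:Step}, $q\in N_{n+1}(y)$. The other inequality is proved in the same way.

(ii) Put $a=d(x,q)$ and $b=d(q,y)$, and suppose $a+b\ge n+6$. By (i), $5\le a\le n+1$, so there is a vertex $v$ with $d(x,v)=a-3$ and $d(v,y)=n-a+3\le b-3$. By (i) again, $q$ is at distance at least $2$ from each of $I(x,v)$, $I(v,v)$ and $I(v,y)$. This contradicts Lemma~\ref{L:Quad}.
\end{proof}

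\subsection{$\CAL$ is $4$-hyperbolic}

We can now prove part (A).

\begin{theorem}\label{T:Main}
Let $G$ be a Garside group, and let $x=v_0,v_1,\ldots,v_n=y$ be a geodesic in $\CAL(G)$.
\begin{itemize}
\item[(a)] Every vertex of $A(x,y)$ is within distance $3$ of some $v_i$.
\item[(b)] Every $v_i$ is within distance $4$ of $A(x,y)$.
\item[(c)] For every geodesic triangle in $\CAL(G)$, even one with corners in the interior of edges, there is a vertex within distance $4$ of all three sides.
\end{itemize}
\end{theorem}

The idea for (a) and (c) is that, seen from a given vertex, each end of a geodesic can be replaced by a single link, leaving only a short middle part.

\begin{lemma}\label{L:Middle}
Let $x=v_0,\ldots,v_n=y$ be an edge path with $n\le d(x,y)+\varepsilon$. Let $\Theta$ be the union of its vertices and of the thin intervals of its edges. Suppose that a vertex $q$ is at distance at least $D$ from $\Theta$, where $D$ is a positive integer. Then there are indices $0\le i\le j\le n$ with $j-i\le 2D+2+\varepsilon$, such that $q$ is at distance at least $D$ from $I(x,v_i)$, $I(y,v_j)$ and $I(v_j,y)$.
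\end{lemma}

\begin{proof}
Put $i_0=\max\{0,\,d(x,q)-D-1\}$ and $j_0=\min\{n,\,n-d(q,y)+D+1\}$. The distance condition holds for all indices $i\le i_0$ and $j\ge j_0$. Indeed, it is trivial for $i=0$ and for $j=n$, and otherwise it follows from Lemma~\ref{L:Size}(i). Since $d(x,q)+d(q,y)\ge n-\varepsilon$, we have $j_0-i_0\le 2D+2+\varepsilon$. Take $(i,j)=(i_0,j_0)$ if $i_0\le j_0$, and $i=j=\max\{0,j_0\}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
(a) It suffices to show that $A(x,y)\subseteq N_2(\Theta)$. Let $q$ be at distance at least $3$ from $\Theta$. Lemma~\ref{L:Middle} provides $i,j$ with $j-i\le8$. Choose $m$ between them with $m-i\le4$ and $j-m\le4$. Using two links for each edge, we obtain zigzags
$$x^+,v_i^-,\ldots,v_m^-\qquad\text{and}\qquad y^+,v_j^-,\ldots,v_m^-.$$
Each has at most $9$ links, all at distance at least $3$ from $q$. By Corollary~\ref{C:Zigzag}, $q$ lies neither in $I(x,v_m)$ nor in $I(y,v_m)$. By Lemma~\ref{L:Intervals}(ii), $q\notin A(x,y)$.

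(b) We may assume $3\le i\le n-3$. One of $I(v_i,v_{i+1})$ and $I(v_{i+1},v_i)$ is thin. By \eqref{E:Step}, one of $I(v_{i-1},v_{i+1})$ and $I(v_{i+1},v_{i-1})$ is therefore contained in $N_2(v_i)$. Reversing the geodesic if necessary, we assume that it is the first. Applying \eqref{E:Step} once more gives
$$I(v_{i-2},v_{i+1})\subseteq N_3(v_i).$$
Choose $p\in A(x,y)\cap I(x,v_{i+1})\cap I(y,v_{i+1})$. By Lemma~\ref{L:Size}(i), the vertices of $I(y,v_{i+1})$ are within distance $n-i$ of $y$, and hence at distance at least $i$ from $x$.

Apply Lemma~\ref{L:Quad} to $p\in I(x,v_{i+1})$, with $z=v_{i-2}$ and $a=v_{i-3}$, to get $p'\in N_1(p)$. As $d(x,p)\ge i$ and $I(x,v_{i-3})\subseteq N_{i-2}(x)$, the first alternative is impossible. So $p'\in I(y,v_{i+1})$, and $d(x,p')\ge i$. On the other hand $I(v_{i-2},v_{i-3})\subseteq N_2(v_{i-3})\subseteq N_{i-1}(x)$. Hence $p'\in I(v_{i-2},v_{i+1})$, and $d(p,v_i)\le4$.

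(c) We first claim that $I(x,y)\subseteq N_3(\Theta)$ for every path as in Lemma~\ref{L:Middle} with $\varepsilon=2$. If $q$ is at distance at least $4$ from $\Theta$, the lemma provides $i,j$ with $j-i\le12$. The zigzag
$$x^+,v_i^-,\ldots,v_j^-,v_j^+,y^-$$
has at most $27$ links, all at distance at least $4$ from $q$. So $q\notin I(x,y)$ by Corollary~\ref{C:Zigzag}.

Now let $x,y,z$ be vertices nearest to the three corners of a geodesic triangle. By Lemma~\ref{L:Intervals}(ii) there is a vertex $p\in I(x,y)\cap I(x,z)\cap I(y,z)$. Consider the side corresponding to $x,y$. If it contains a vertex, list its vertices, adding $x$ and $y$ at the ends if they are missing. This is an edge path of length at most $d(x,y)+2$, each of whose edges has an endpoint on the side. By the claim, $p$ is within distance $4$ of the side. If the side contains no vertex, then $d(x,y)\le1$, and $d(x,p)\le2$ by Lemma~\ref{L:Size}(i). The other two sides are treated in the same way.
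\end{proof}

\begin{remark}
For readers who prefer slim triangles: in a geodesic triangle whose corners are vertices, each vertex of a side is within distance $8$ of the union of the other two. This follows from (b), Lemma~\ref{L:Intervals}(ii), and the claim in the proof of (c).
\end{remark}

\subsection{Elements act elliptically or loxodromically}

Fix $e\ge1$ such that $\Delta^e$ is central. The group $\overline G=G/\langle\Delta^e\rangle$ acts on $\CAL$, with finite vertex stabilizers. The next theorem is part (B); its second statement is what we mean by non-uniform acylindricity.

\begin{theorem}\label{T:Action}
{\rm (a)} Every element of $G$ either has bounded orbits in $\CAL$ or acts loxodromically.

{\rm (b)} Let $r\ge0$ be an integer, and let $x,y$ be vertices with $d(x,y)\ge2r+6$. Then only finitely many $h\in\overline G$ satisfy $d(x,hx)\le r$ and $d(y,hy)\le r$.
\end{theorem}

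\begin{proof}
(a) By work of Lee and Lee \cite[Sections 2 and 3]{LL}, every element has a positive power which is conjugate to an element $g$ with $\sup(g^n)=n\sup(g)$ for all $n\ge1$. It suffices to treat such a~$g$. We have $g^m\in I(1,g^{m+n})$ for $m,n\ge1$, so Lemma~\ref{L:Size}(ii) gives
$$d(1,g^{m+n})\ge d(1,g^m)+d(1,g^n)-5.$$
Either $d(1,g^m)\le5$ for all $m$, or there is an $m$ such that $d(1,g^{mn})\ge n$ for all $n\ge1$.

(b) Choose $p\in A(x,y)\subseteq I(x,y)$ with $d(x,p)=r+3$; then $d(p,y)\ge r+3$. For $h$ as in the statement, $I(x,hx)\subseteq N_{r+1}(x)$ and $I(hy,y)\subseteq N_{r+1}(y)$, so neither interval meets $N_1(p)$. By Lemma~\ref{L:Quad}, the interval $I(hy,hx)=hI(y,x)$ meets $I(x,y)$. Since intervals and vertex stabilizers are finite, this leaves finitely many possibilities for $h$.
\end{proof}

If $G$ is $\Delta$-pure, its center is generated by a power of $\Delta$, and we take $\overline G=G/Z(G)$. In this setting, it is proved in \cite{CWMorse} that Morse elements of $\overline G$ act loxodromically on $\CAL$. We obtain the converse.

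\begin{corollary}
Let $G$ be a $\Delta$-pure Garside group. An element of $G/Z(G)$ acts loxodromically on $\CAL(G)$ if and only if it is Morse. The complex has infinite diameter if and only if $G/Z(G)$ contains a Morse element.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:Action}(b), every loxodromic element is weakly properly discontinuous. In a finitely generated group such an element is Morse \cite{DGO,Sisto}. A group acting coboundedly on an unbounded hyperbolic graph contains a loxodromic element \cite[Section 3]{CCMT}. The remaining implications are those of \cite{CWMorse}.
\end{proof}

\begin{openproblems}\
\begin{enumerate}
\item Can the constant $4$ in Theorem~\ref{T:Main}(b) be replaced by $3$?
\item What are the optimal constants when $G$ is a braid group with its classical structure?
\item Once $d(x,y)$ is large in terms of $r$, is the number of elements in Theorem~\ref{T:Action}(b) bounded independently of $x$ and $y$? This is what remains of the acylindricity question of \cite{CW}.
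\end{enumerate}
\end{openproblems}

\section{The constants are optimal}\label{S:Optimal}

The aim of this section is to prove part (C).

\begin{theorem}\label{T:Optimal}
There are a finitely generated free group $F$, a Garside structure on $F\times\Z$, and a triangle in its additional length complex, formed by three geodesic edge paths of length $7$, such that no point is within distance $3$ of all three sides. For one of the sides, the preferred path with the same endpoints contains a vertex at distance $3$ from that side.
\end{theorem}

\subsection{Garside groups from matrices}

We use the integer points of a tropical polytope \cite{DS}, in the form studied by Hirai and Koichi \cite{HK}. For the relation between Garside structures and lattices with a $\Z$-action, and for other Garside structures on products with $\Z$, see Haettel and Huang \cite{HH1,HH2}. The gluing below is analogous to Picantin's cyclic amalgams \cite{Picantin}.

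Let $R$ and $C$ be disjoint non-empty finite sets, whose elements we call \emph{positions}. A \emph{chord} is a pair $\gamma=\{r,c\}$ with $r\in R$ and $c\in C$. Suppose that each chord has an integer \emph{weight} $w(\gamma)=w(r,c)\ge0$. For a function $q\colon R\cup C\to\Z$ we write $q(\gamma)=q(r,c)=q(r)+q(c)$, and we call $\gamma$ \emph{tight} at $q$ if $q(\gamma)=w(\gamma)$. Let $L$ be the set of functions $q$ such that $q(\gamma)\le w(\gamma)$ for all chords, and every position lies on a tight chord. Equivalently,
$$q(c)=\min_{r}\,\bigl(w(r,c)-q(r)\bigr)\qquad\text{and}\qquad q(r)=\min_{c}\,\bigl(w(r,c)-q(c)\bigr).$$

For $p,q\in L$ write $p\pre q$ if $p\le q$ on $C$, or equivalently if $p\ge q$ on $R$. The restrictions to $C$ of the elements of $L$ are exactly the functions $c\mapsto\min_r(w(r,c)-t_r)$ with $t\in\Z^R$. They are closed under pointwise minimum, and the same holds for $R$. So $L$ is a lattice.

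Let $q\Delta$ be obtained from $q$ by adding $1$ on $C$ and subtracting $1$ on $R$. This does not change the numbers $q(\gamma)$. There are finitely many $\Delta$-orbits, because $|q(c)-q(c')|\le\max w$. We define $s$, $\ell$ and flat triangles in $L$ by the same formulas as in Section~\ref{S:Main}; explicitly,
\begin{equation}\label{E:s}
s(p,q)=\min\{k:q\pre p\Delta^k\}=\max_c\,\bigl(q(c)-p(c)\bigr)=\max_r\,\bigl(p(r)-q(r)\bigr).
\end{equation}
Let $\Gamma$ be the finite graph whose vertices are the $\Delta$-orbits in $L$, two of them being adjacent if $\ell=1$ or if they are two corners of a flat triangle in $L$.

\begin{proposition}\label{P:Realize}
There is a Garside structure on a group $G=F\times\Z$, with $F$ finitely generated and free, such that $\CAL(G)$ consists of copies of $\Gamma$ glued at single vertices in the pattern of a tree.
\end{proposition}

\begin{proof}
We first glue two lattices $L_1,L_2$, each with an automorphism $\Delta$ such that $q\prec q\Delta$ for all $q$ and $s$ is finite. Identify one orbit $o\Delta^\Z$ of $L_1$ with one of $L_2$. For $a,b$ on different sides, declare $a\pre b$ if $a\pre o\Delta^k\pre b$ for some $k$. This is a partial order which restricts to the two given ones, and for such $a,b$,
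\begin{equation}\label{E:Additive}
s(a,b)=s(a,o)+s(o,b).
\end{equation}
Suppose that $a\in L_1$ and $b\in L_2$, with, say, $\alpha=s(o,a)\ge\beta=s(o,b)$. Their least upper bound in $L_1$ is $a\vee o\Delta^\beta$. This lies below $o\Delta^\alpha$, and hence below each of their upper bounds in $L_2$. If instead $a,b\in L_1$, then each upper bound in $L_2$ lies above an upper bound of the form $o\Delta^k$, so their join in $L_1$ remains their join. Meets are symmetric. Thus the union is a lattice of the same kind, and $L_1,L_2$ are sublattices.

Now let $p_0,\ldots,p_m$ represent the orbits in $L$. Let $F$ be free on $f_1,\ldots,f_m$, put $f_0=1$, and let $G=F\times\langle\Delta\rangle$. We regard $L$ as a subset of $G$ by identifying $p_i\Delta^k$ with $f_i\Delta^k$. The ordered sets $fL$, for $f\in F$, will be called \emph{pieces}. The incidence graph of pieces and cosets of $\langle\Delta\rangle$ is a tree: it is the universal cover of the graph with two vertices joined by $m+1$ edges. So $G$ is obtained from $L$ by a sequence of gluings as above, and the orders of the pieces generate a left-invariant lattice order on $G$.

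By \eqref{E:Additive}, two elements with $\ell\le1$ lie in a common piece. Hence only finitely many elements lie between $1$ and $\Delta$. If $1\pre g\pre\Delta^k$ with $k\ge1$, then $g\pre(g\wedge\Delta)\Delta^{k-1}$, so by induction $g$ is a product of $k$ of them. It follows that they generate the positive monoid and the group, and that each positive element has finitely many positive prefixes. As $\Delta$ is central, this is a Garside structure.

By Lemma~\ref{L:Edges}, it remains to see that each flat triangle of $G$ lies in one piece. If not, some coset $o$ separates two of its corners in the tree. We can then name the corners $u,v,u'$ so that $v\ne o$ and $o$ lies on the paths from $v$ to both $u$ and $u'$. By \eqref{E:Additive}, $\sigma_v(u,u')$ and $\sigma_v(u',u)$ are at least $\ell(o,v)>0$. But each corner of a flat triangle lies in an interval between the other two, since $s(u_3,u_1)=0$.
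\end{proof}

In particular, distances between vertices of $\Gamma$ are the same in $\Gamma$ and in $\CAL(G)$, and all paths from a given outside vertex to $\Gamma$ enter $\Gamma$ at the same vertex. So we may look for our triangle in $\Gamma$.

\subsection{What happens along an edge}

The \emph{cross chords} of $\gamma=\{r,c\}$ and $\gamma'=\{r',c'\}$ are $\{r,c'\}$ and $\{r',c\}$. For $q\in L$,
\begin{equation}\label{E:Cross}
q(\gamma)+q(\gamma')=q(r,c')+q(r',c)\le w(r,c')+w(r',c).
\end{equation}
Also $|q(\gamma)-q'(\gamma)|\le\ell(q,q')$, as one sees by choosing representatives with $q\pre q'\pre q\Delta^{\ell(q,q')}$.

\begin{lemma}\label{L:ThreeChords}
Let $(u_1,u_2,u_3)$ be a flat triangle of size $k$ in $L$. There are three disjoint chords $\{r_i,c_i\}$, tight at all three corners, with the following property. From $u_i$ to $u_{i+1}$, the value at $c_i$ increases by $k$, the value at $r_i$ decreases by $k$, and the values at the other four positions do not change. Moreover,
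$$w(r_i,c_j)+w(r_j,c_i)\ge k\ \text{ for } i\ne j,\qquad\text{and}\qquad u_1(r_3,c_2)+k\le w(r_3,c_2).$$
\end{lemma}

\begin{proof}
From $u_1$ to $u_4$, each value on $C$ increases monotonically by a total of $k$, and each value on $R$ decreases likewise. By \eqref{E:s}, some $c_i$ makes its whole increase in step $i$. Choose $r_i$ so that $\{r_i,c_i\}$ is tight at $u_i$. Then $r_i$ must make its whole decrease in step $i$. This proves the first part. For $i\neq j$ we have $w(r_j,c_i)\ge u_{i+1}(r_j,c_i)=u_i(r_j,c_i)+k$. Adding $w(r_i,c_j)\ge u_i(r_i,c_j)$ gives the first inequality, because tight chords have non-negative values. The second says that $u_3(r_3,c_2)\le w(r_3,c_2)$.
\end{proof}

The next lemma is a rough converse of Lemma~\ref{L:Quad}.

\begin{lemma}\label{L:Walk}
Suppose that $d(q,q')\le1$ and that $q'(\gamma)\ge S\ge2$ for some chord $\gamma$. Then either $q(\gamma)\ge S/2$, or there is a walk $x_0,x_1,x_2,x_3$ along chords of weight at least $S/4$, with $x_1\in\gamma$ and $x_0\ne x_2$, such that $\{x_0,x_3\}$ is tight at $q$.
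\end{lemma}

\begin{proof}
If $q(\gamma)<S/2$, then $k=\ell(q,q')>S/2\ge1$, so $q$ and $q'$ are corners of a flat triangle of size~$k$. Write $\gamma=\{r,c\}$. By \eqref{E:Cross} at $q'$, each of the three chords of Lemma~\ref{L:ThreeChords} satisfies $w(r_i,c)\ge S/2$ or $w(r,c_i)\ge S/2$. Two indices $i,j$ satisfy the same alternative, and we can order them so that $w(r_i,c_j)\ge k/2$. The walk is $r_j,c,r_i,c_j$ in the first case and $c_i,r,c_j,r_i$ in the second.
\end{proof}

\subsection{A polygon with $21$ sides}

From now on the positions are the elements of $\Z/42\Z$, placed on a circle; $R$ is the set of even ones and $C$ the set of odd ones. We write a chord as $[a,b]$ with $0<b-a\le21$, think of it as an arc, and call $b-a$ its \emph{length}. The chords of length $1$ and $3$ are
$$\beta_j=[j,j+1]\qquad\text{and}\qquad\gamma_j=[j-1,j+2].$$
The weights are as follows, all congruences being modulo $14$.
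$$
\begin{array}{l|l}
\text{chord}&\text{weight}\\ \hline
\beta_j&10^7\\
\gamma_j&1000\text{ if } j\equiv0,\pm1,\pm2;\quad 5\text{ if } j\equiv7;\quad 100\text{ otherwise}\\
{[a,b]}\text{ of length }5,\ 7\text{ or }9&3\text{ if } a\equiv9\text{ or } b\equiv6;\quad 2\text{ otherwise}\\
\text{longer chords}&0
\end{array}
$$
They are invariant under rotation by $14$ and under the reflection $i\mapsto15-i$. The reflection exchanges $R$ and $C$. So it reverses the order of $L$, and it induces an automorphism of $\Gamma$ which reverses the cyclic order of the corners of each flat triangle.

For an integer $T$ with $10^5\le T\le10^6$, we define a function $Q_j(T)$. At the positions $j-1$, $j$, $j+1$, $j+2$ its values are
$$0,\qquad T,\qquad T-w(\gamma_j),\qquad w(\gamma_j).$$
Any other position is joined by a chord to exactly one of $j$ and $j+1$, and we give it the value which makes that chord tight. These values lie between $-T$ and $2000-T$. It follows that $Q_j(T)\in L$, and that its tight chords are exactly $\gamma_j$ and the chords of length greater than $1$ with an endpoint at $j$ or $j+1$. Its values on $\beta_{j-1}$, $\beta_j$ and $\beta_{j+1}$ are at least $T$.

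Put $M=10^5$, and let $v_j=Q_j(M)$ for even $j$.

\begin{lemma}\label{L:Polygon}
The vertices $v_j$ and $v_{j+2}$ are adjacent.
\end{lemma}

\begin{proof}
They are distinct, since their tight chords differ. Put $v=v_j$ and $v'=v_{j+2}\Delta^{M-w(\gamma_j)}$. These functions agree at $j+1$ and $j+2$, and also at $j-1$, because $\gamma_j$ is tight at both. At all other odd positions, $v\le2000-M$ and $v'\ge-1000$. So $v\pre v'$ and $s(v',v)=0$.

Let $o=Q_{j+1}(10M)$. Its values at $j+1$ and $j+2$ exceed $9M$, and its other values are at most $1000$. The values of $v$ and $v'$ lie between $-2M$ and $2M$. So in \eqref{E:s}, $s(v,o)$ and $s(v',o)$ are both attained at $c=j+1$, while $s(o,v)$ and $s(o,v')$ are both attained at $r=j+2$. Thus $s(v,o)=s(v',o)$ and $s(o,v)=s(o,v')$. In the group $G$, this says that $o^{-1}v$ absorbs $v^{-1}v'$.
\end{proof}

\begin{lemma}\label{L:TwoBall}
If $d(q,v_j)\le2$, then for some $i$ with $|i-j|\le2$, either $q(\beta_i)\ge M/4$ or $\gamma_i$ is tight at~$q$.
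\end{lemma}

\begin{proof}
Choose $q'$ within distance $1$ of both $q$ and $v_j$. We claim that $q'(\beta_i)\ge M-1$ for some $i$ with $|i-j|\le1$. This is clear if $\ell(q',v_j)\le1$. Otherwise Lemma~\ref{L:ThreeChords} gives three disjoint chords tight at $v_j$. They must be $\gamma_j$, a chord with endpoint $j$, and a chord with endpoint $j+1$. For suitable representatives, $q'$ and $v_j$ agree at the endpoints of two of these chords. Those four positions include both endpoints of one of $\beta_{j-1},\beta_j,\beta_{j+1}$, and the claim follows.

Apply Lemma~\ref{L:Walk} to $\beta_i$ with $S=M/2$. If $q(\beta_i)<M/4$, we get a walk along chords of length~$1$, whose first two chords are among $\beta_{i-1},\beta_i,\beta_{i+1}$. If $x_3=x_1$, then one of these is tight at $q$, with value $10^7$. If not, the tight chord $\{x_0,x_3\}$ is one of $\gamma_{i-1},\gamma_i,\gamma_{i+1}$.
\end{proof}

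\subsection{A triangle which is not $3$-centered}

The corners of our triangle are $v_0$, $v_{14}$ and $v_{28}$, and its sides are the paths
$$\Sigma_n=(v_{14n},v_{14n+2},\ldots,v_{14n+14}),$$
which depend only on $n$ modulo $3$. We shall recognize vertices near $\Sigma_0$ by their values on chords.

\begin{definition}
A \emph{witness} for $q\in L$ is a chord $\eta$ contained in the arc $[-5,20]$ which is of one of the following types:
\begin{itemize}
\item[(a)] $q(\eta)\ge50$;
\item[(b)] $\eta$ has length $5$, $7$ or $9$, and is tight at $q$;
\item[(c)] $\eta$ has $6$ or $9$ as an endpoint, and $q(\eta)\ge2$.
\end{itemize}
An \emph{$n$-witness} is defined in the same way, with all positions shifted by $14n$.
\end{definition}

In each case $q(\eta)\ge2$, so $\eta$ has length at most $9$. Observe that any chord of length at most $9$ in $[-5,20]$ which is tight at $q$ is a witness: if its length is $1$ or $3$, then it has weight at least $100$ or it is $\gamma_7=[6,9]$.

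\begin{proposition}\label{P:Witness}
Every vertex $q$ of $\Gamma$ within distance $3$ of $\Sigma_n$ has an $n$-witness.
\end{proposition}

\begin{proof}
By rotation we may take $n=0$. By Lemma~\ref{L:TwoBall} there are $q'\in N_1(q)$ and $-2\le i\le16$ such that $q'(\beta_i)\ge M/4$ or $\gamma_i$ is tight at $q'$.

Suppose first that the chord in question is not $\gamma_7$. Apply Lemma~\ref{L:Walk} to it, with $S=M/4$ or $S=w(\gamma_i)\ge100$ respectively. The first alternative gives a witness of type (a). The second gives a walk along chords of length at most $3$. By the observation above, it suffices to check that this walk stays in $[-5,20]$. All its positions are at most two steps from $x_1$.
\begin{itemize}
\item For $\beta_i$, we have $x_1\in[-2,17]$, and all steps have length $1$.
\item For $\gamma_i$ with $|i|\le2$, we have $x_1\in[-3,4]$. The only steps of length $3$ which can occur are along $\gamma_{-2},\ldots,\gamma_2$, and these lie in $[-3,4]$. So the walk stays in $[-5,6]$. Similarly, for $|i-14|\le2$ it stays in $[9,20]$.
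\item For $\gamma_i$ with $3\le i\le11$, we have $x_1\in[2,13]$, so the walk stays in $[-4,19]$.
\end{itemize}

Now suppose that $\gamma_7$ is tight at $q'$, so that $q'(6,9)=5$. We may assume that $q$ has no witness of type (c). Then $q(\eta)\le1$ for every chord $\eta$ with endpoint $6$ or $9$, since those of positive weight lie in $[-3,18]$. In particular $k=\ell(q,q')\ge4$, so $q$ and $q'$ are corners of a flat triangle. The reflection preserves $\gamma_7$ and the definition of a witness, so we may assume $q=u_1$ and $q'=u_2$.

We use the chords of Lemma~\ref{L:ThreeChords}. For $j=2,3$ we have $q(r_j,c_j)\ge0$ and $q(6,c_j)\le1$. Hence
$$q'(r_j)=q(r_j)\ge q(6)-1\ge q'(6)-1,\qquad\text{so that}\qquad q'(r_j,9)\ge4.$$
A chord of weight greater than $3$ has length at most $3$, so $r_2,r_3\in\{6,8,10,12\}$. Next, the last inequality of Lemma~\ref{L:ThreeChords} gives
$$q(r_2)\ge-q(c_2)\ge q(r_3)+k-w(r_3,c_2).$$
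Adding $q(9)\ge q'(9)-k$, we obtain
$$1\ge q(r_2,9)\ge q'(r_3,9)-w(r_3,c_2).$$
If $r_3=6$, then $w(r_3,c_2)\ge4$. Otherwise $w(r_3,c_2)\ge3$, and the inequality is strict, because the even endpoint of a chord of weight $3$ is congruent to $0$, $2$, $4$ or $6$ modulo $14$. In both cases $\{r_3,c_2\}$ has length at most $3$, so $c_2\in[3,15]$. Therefore the tight chord $\{r_2,c_2\}$ has length at most $9$ and is a witness.
\end{proof}

\begin{proposition}\label{P:NoCenter}
No element of $L$ has a $0$-witness, a $1$-witness and a $2$-witness.
\end{proposition}

\begin{proof}
Suppose that $q$ has all three. By \eqref{E:Cross}, the cross chords of any two of them have total weight at least $4$. So either one cross chord has length at most $3$, or both have length at most $9$. In the first case the midpoints of the two witnesses are at most $12$ apart. In the second case the four chords form a closed walk of length at most $36<42$. This walk lifts to $\Z$, and the midpoints are at most $9$ apart.

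As $3\cdot12<42$, the three midpoints lie in an arc of length at most $12$. So we can lift the three witnesses to an interval of $\Z$ of length at most $21$. The lifts are $n$-witnesses, lying in $[14n-5,14n+20]$, for three integers $n$ which are distinct modulo $3$. The largest and smallest of these integers differ by $2$, since otherwise they would differ by at least $4$, and the corresponding ranges would be at least $31$ apart. After a rotation we therefore have a $(-1)$-witness $\eta=[a,b]$ and a $1$-witness $\eta'=[a',b']$ with
$$b\le6,\qquad a'\ge9,\qquad b'-a\le21.$$

Let $W$ be the total weight of their cross chords, so that $4\le q(\eta)+q(\eta')\le W$. Each cross chord joins a position $\le6$ to a position $\ge9$. So it is $[6,9]$, of weight $5$, or it has weight at most~$2$. In particular neither witness is of type (a). If $\eta$ is of type (c), it has $-8$ or $-5$ as an endpoint. Then one cross chord has weight $0$, and the other is not $[6,9]$, since $b\le4$. This gives $W\le2$, which is impossible. The same applies to $\eta'$. So both witnesses are of type (b).

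If $a'-b$ is odd, the cross chords are $[b,a']$ and $[a,b']$. The latter has length at least $13$ and weight $0$, so the former is $[6,9]$. But then $\eta$ and $\eta'$ both have weight $3$, and $q(\eta)+q(\eta')=6>5=W$.

If $a'-b$ is even, it is at least $4$. The cross chords $[a,a']$ and $[b,b']$ have length at least $9$. Since $W\ge4$, both have length $9$, so $W=4$ and $a'-b=4$. But then $b=6$ or $a'=9$, so one of $\eta,\eta'$ has weight $3$, and $q(\eta)+q(\eta')\ge5>W$. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Optimal}]
Let $G$ be the group associated to our weights by Proposition~\ref{P:Realize}. By Lemma~\ref{L:Polygon}, each $\Sigma_n$ is an edge path of length $7$. By Propositions~\ref{P:Witness} and~\ref{P:NoCenter}, no vertex of $\Gamma$ is within distance $3$ of all three paths. The same follows for the other vertices of $\CAL(G)$, and then for all points, by passing to a nearest vertex.

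The paths are geodesics. Indeed, if two corners were at distance at most $6$, some vertex would be within distance $3$ of both, and hence of all three sides.

Finally, call the corners $x,y,z$. By Lemma~\ref{L:Intervals}(ii) and (iii), some vertex of $A(x,y)$ is within distance $1$ of both $A(x,z)$ and $A(y,z)$. If each of these three sets were contained in the $2$-neighborhood of the corresponding side, that vertex would be within distance $3$ of all three sides. So one of them contains a vertex at distance at least $3$ from its side, and by Theorem~\ref{T:Main}(a) the distance is exactly $3$.
\end{proof}

\end{document}
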